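# Simple Temperley–Lieb modules over any field from one Gram minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Andersen's algorithm for the dimensions of the simple Temperley–Lieb modules over an arbitrary field. We show directly that an explicit set of cup diagrams is a basis of each simple module. A reflection of paths shows that one principal minor of the Gram matrix is a unit. The same minor then produces the relations that eliminate all other diagrams. The argument is linear algebra, and it is the same in every characteristic and for every parameter.

## 1. Statements and earlier work

Let $k$ be a field of characteristic $p\ge0$, let $q\in k^\times$, and put $\delta=q+q^{-1}$. If $q^2\ne1$, let $\ell$ be the order of $q^2$, possibly $\infty$. If $q^2=1$, let $\ell=p$ when $p>0$ and $\ell=\infty$ when $p=0$. The **moduli** are
$$P_0=1,\qquad P_1=\ell,\qquad P_2=\ell p,\qquad P_3=\ell p^2,\quad\dots$$
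The list stops at $P_0$ if $\ell=\infty$, and otherwise at $P_1$ if $p=0$.

A **path** is a sequence $\pi=(\pi_0,\dots,\pi_n)$ of positive integers with $\pi_0=1$ and $\pi_t-\pi_{t-1}=\pm1$. We set $\pi_{-1}=0$, so that every path visits a multiple of every modulus. Paths with the same length and endpoint are ordered pointwise.

A **cup diagram** consists of $n$ points on a horizontal line together with disjoint semicircular arcs and vertical rays above the line, each point being an end of exactly one of them. We identify diagrams having $v-1$ rays with paths ending at $v$: step $t$ goes down exactly when point $t$ is the right end of an arc. Their number is
$$a_n(v)=\binom nr-\binom n{r-1},\qquad r=\frac{n+1-v}2 .$$

These diagrams form a basis of the cell module $C_n(v)$ of $TL_n(\delta)$. To compute its bilinear form $\langle x,y\rangle$, glue $x$ to the mirror image of $y$. The value is $\delta^{\#\text{loops}}$ if every ray of $x$ is joined to a ray of $y$, and $0$ otherwise. Put
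$$D_n(v)=C_n(v)/\operatorname{rad}\langle\ ,\ \rangle,\qquad b_n(v)=\dim D_n(v),$$
with $b_n(v)=0$ when there are no paths. The nonzero $D_n(v)$ are exactly the simple $TL_n(\delta)$-modules, each occurring once [GL]. Andersen's label for $D_n(v)$ is $m=v-1$.

**Theorem A (Andersen's algorithm).** We have $b_0(1)=1$ and $b_0(v)=0$ for $v\neq1$. For $n,v\ge1$:

1. If $\ell\nmid v$, then $b_n(v)=b_{n-1}(v-1)+b_{n-1}(v+1)$, where the last term is omitted if $\ell\mid v+1$.
2. If $\ell\mid v$ and $p=0$, then $b_n(v)=a_n(v)$.
3. If $v=\ell u$ and $p>0$, then $b_n(v)=\sum_{w\ge1}a_n(\ell w)\,d_{w,u}$. Here $(d_{w,u})$ is the inverse of the matrix $c_{u,w}=(T(u-1):\Delta(w-1))$ of Weyl multiplicities in the indecomposable tilting modules of $SL_2$ in characteristic $p$.
4. If $p>0$ and the largest modulus dividing $v$ is $P_j$ with $j\ge1$, then
$$b_n(v)=b_{n-1}(v-1)+2\sum_{s=0}^{j-1}b_{n-1}(v-1+2P_s)+b_{n-1}(v-1+2P_j),$$
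where the last term is omitted if $P_{j+1}\mid v+P_j$.

Parts 1–3 are the main result of [An] (Propositions 6.3–6.5). Part 4 is his alternative to part 3 (Corollaries 4.4 and 4.10, and §5.4). We also recover the closed formula for $c_{u,w}$, so no tilting characters are assumed.

Call a path ending at $v$ **good** if, for every modulus $P$, the last multiple of $P$ that it visits is at most $v$. Otherwise call it **bad**. We deduce Theorem A from the following result.

**Theorem B.** The good paths with $n$ steps ending at $v$, viewed as cup diagrams, form a basis of $D_n(v)$.

### Earlier proofs

The characteristic zero case is classical [GW, We]. In positive characteristic the following routes are known.

* James determined the two-row decomposition numbers [Ja], from which the dimensions follow by inversion. Erdmann [Er] found generating functions for the dimensions when $q=1$.
* Andersen [An] uses quantum Schur–Weyl duality, tilting modules, the linkage principle, the quantum Frobenius map and Donkin's tensor product theorem [Do]. He treats three cases separately. See also [STWZ].
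* Spencer [Sp] gives a purely diagrammatic proof, the most elementary complete one that I know. It uses the Gram determinant, truncation functors, a central element and morphisms between cell modules to find the decomposition matrix, which it then inverts. This approach is continued in [MSS].
* De Boeck, Evseev, Lyle and Speyer [BELS, Theorems 1.1 and 1.2] introduced the good paths, as two-column tableaux, and proved that they count the dimensions of simple Hecke algebra modules. They work with KLR algebras and obtain the count from a graded refinement of the known decomposition numbers.

### What is new

The dimensions and the indexing set are known. The contribution here is a direct proof, which also shows that the cup diagrams themselves give a basis.

Each of the general proofs above passes through decomposition numbers or, equivalently, tilting characters. We compute the rank of the Gram matrix without them. Sections 2 and 3 contain the whole proof of Theorem B and quote no result from representation theory. Section 4 deduces Theorem A by counting paths. The group $SL_2$ enters only in Lemma 6, because part 3 mentions it.

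Some ingredients are familiar. Lemma 2 is a form of the orthogonalisation in [We, DGG], proved by the passage from loops to heights used in statistical mechanics [Pa]. The statistic in Proposition 4 is the tableau degree of [BKW], whose connection with Gram determinants appears in [HM]. Its symmetry on good paths, and the reflection of tails used in Lemma 7, appear in [BELS]. We prove everything we need about them.

## 2. Two preliminary lemmas

Let $[h]=(z^h-z^{-h})/(z-z^{-1})\in\mathbb Z[z^{\pm1}]$. Let $R$ be the localisation of $\mathbb Z[z^{\pm1}]$ at the kernel of the map to $k$ given by $z\mapsto q$. An element of $R$ is a unit exactly when its image in $k$ is nonzero.

**Lemma 1.** For each modulus $P_j$ with $j\ge1$, the quotient $\varphi_j=[P_j]/[P_{j-1}]$ lies in $R$ and vanishes in $k$. For $h\ge1$,
$$[h]=(\text{a unit of }R)\cdot\prod_{j\ge1,\ P_j\mid h}\varphi_j .$$

*Proof.* We have $[\lambda P_j]/[P_j]=\sum_{i=0}^{\lambda-1}z^{P_j(\lambda-1-2i)}$. For $j=0$, this vanishes in $k$ exactly when $\ell\mid\lambda$. For $j\ge1$ we have $q^{P_j}=\pm1$, so its image is $\pm\lambda$. In both cases it vanishes exactly when $\lambda P_j$ is divisible by a modulus larger than $P_j$. Apply this to $\lambda P_j=P_{j+1}$, and to $\lambda P_j=h$ with $j$ maximal. ∎

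Fix $n$ and $v$. Define the form over $R$ by giving loops the value $[2]=z+z^{-1}$. It specialises to the form over $k$. Fix square roots $\sqrt{[h]}$ in an algebraic closure $K$ of $\mathbb Q(z)$.

The $n$ points cut the line into gaps numbered $0,\dots,n$, and a diagram $x$ cuts the upper half-plane into faces. Given a path $\sigma$, write $\sigma_t$ in gap $t$. Say that $\sigma$ **fits** $x$ if gaps on the same face get the same number, which we then call the label of that face. Put
$$A(\sigma,x)=\prod_{\text{arcs of }x}\frac{\sqrt{[\text{label just inside the arc}]}}{\sqrt{[\text{label just outside the arc}]}}$$
if $\sigma$ fits $x$, and $A(\sigma,x)=0$ otherwise.

Adjacent labels differ by $1$, so the $v$ unbounded faces must be labelled $1,\dots,v$. Crossing an arc inwards raises the label by at most $1$, and it always does so when $\sigma=x$. Hence $A$ is triangular:
$$A(\sigma,x)\ne0\ \Longrightarrow\ \sigma\le x,\qquad\quad A(x,x)^2=\prod_{\text{down steps }h\to h-1\text{ of }x}\frac{[h]}{[h-1]}.\tag{1}$$

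**Lemma 2.** $\displaystyle\langle x,y\rangle=\sum_\sigma A(\sigma,x)A(\sigma,y)$.

*Proof.* Glue $x$ to the mirror image of $y$. A path fitting both is the same as a labelling of the resulting regions by positive integers in which neighbours differ by $1$, the leftmost label is $1$, and the rightmost is $v$. If fewer than $v-1$ curves run from bottom to top, there is no such labelling and both sides vanish. Otherwise the labels of the unbounded regions are forced.

Follow a curve with label $g$ on its left and $h$ on its right. Each semicircle turning left contributes $\sqrt{[g]}/\sqrt{[h]}$, and each one turning right contributes the inverse. A simple curve running from bottom to top has total turning $0$, so it contributes $1$. An anticlockwise loop has total turning $2\pi$, so it contributes $[g]/[h]$.

Now sum over the label inside each loop, innermost loops first. Each loop gives
$$\frac{[h+1]+[h-1]}{[h]}=[2].$$
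This is also correct for $h=1$, where the inner label $0$ is forbidden, because $[0]=0$. ∎

## 3. Proof of Theorem B

**Lemma 3.** If $\pi$ is good and $\sigma\le\pi$, then $\sigma$ is good.

*Proof.* Fix a modulus $P$ and put $H=P\lfloor v/P\rfloor$. The last multiple of $P$ visited by $\pi$ is $H$ or $H+P$. It is $H$ exactly when there is a time $t\ge-1$ with $\pi_t\le H$ and $\pi_s<H+P$ for all $s\ge t$. This condition passes to lower paths. ∎

### Independence

**Proposition 4.** The Gram matrix of the good paths is invertible over $R$.

*Proof.* By (1) and Lemma 3, only good $\sigma$ contribute to Lemma 2 when $x$ and $y$ are good. So the determinant in question is $\prod_{\pi\text{ good}}A(\pi,\pi)^2$. For a modulus $P>1$, put
$$\deg_P\pi=\#\{\text{down steps starting in }P\mathbb Z\}-\#\{\text{down steps ending in }P\mathbb Z\}.$$
By (1) and Lemma 1, $A(\pi,\pi)^2$ is a unit times $\prod_{j\ge1}\varphi_j^{\deg_{P_j}\pi}$. It therefore suffices to show that $\sum_{\pi\text{ good}}\deg_P\pi=0$ for each $P$.

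Cut a good path at its visits to $P\mathbb Z$. A piece between consecutive visits is either a *crossing*, which ends at a different multiple of $P$, or a *return*, which ends at the same one. A crossing contributes $0$ to $\deg_P$. A return contributes $+1$ if it lies below its endpoints and $-1$ if it lies above. The tail after the last visit contributes $0$: as the path is good, the tail is empty or starts upwards.

Reflect every return in the horizontal line through its endpoints. There is no return at height $0$, so the result is again a path. This operation is an involution that negates the contribution of each return.

It also preserves goodness. Let $Q$ be a modulus. If $P\mid Q$, the visits to $Q\mathbb Z$ are unchanged. If $Q\mid P$, the last visit to $Q\mathbb Z$ is no earlier than the last visit to $P\mathbb Z$, and from that time on the path is unchanged. So the degrees of the good paths sum to $0$. ∎

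### Spanning

**Proposition 5.** For every bad path $\pi$, the radical of $C_n(v)$ contains an element $\pi+\sum_{\sigma<\pi}\gamma_\sigma\sigma$ with $\gamma_\sigma\in k$.

*Proof.* We use induction on $n$. A *peak* is an up step followed by a down step, that is, an arc joining two neighbouring points.

Suppose that deleting some peak of $\pi$ leaves a bad path $\pi'$. Let $\iota:C_{n-2}(v)\to C_n(v)$ insert an arc in that position. This map preserves the strict order on paths. It also preserves radicals, because $\langle\iota x,y\rangle=\langle x,\iota^*y\rangle$, where $\iota^*$ caps off the two points (giving $0$ if both carry rays). Apply $\iota$ to the element that induction provides for $\pi'$.

We may therefore assume that deleting any peak of $\pi$ leaves a good path.

*Step 1: the shape of $\pi$.* Choose a modulus $P$ for which the last multiple visited, $h=\pi_t$, exceeds $v$. Then $\pi$ has a down step, and hence a peak. Deleting a peak whose apex is not at time $t$ leaves $h$ as the last multiple of $P$ visited, and so leaves a bad path. Thus $\pi$ has exactly one peak, at time $t$. It rises straight to $h$, falls $r$ steps, and then rises $e\geq0$ steps. Since $v<h$, and $h-P$ is not visited after time $t$,
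$$e<r<P.$$

*Step 2: every $\sigma<\pi$ is good.* The only path $\le\pi$ with height $h$ at time $t$ is $\pi$ itself. So if $\sigma<\pi$, then $h\ge3$ and $\sigma\le\pi^\flat$, where
$$\pi^\flat=(1,\dots,h-2,\,h-1,\,h-2,\,h-1,\dots)$$
is $\pi$ with its apex lowered by $2$. Deleting the peak of $\pi$ gives the good path $(1,\dots,h-2,h-1,\dots)$. We obtain $\pi^\flat$ from it by repeating two consecutive entries, which changes no last multiple. So $\pi^\flat$ is good, and Lemma 3 applies.

*Step 3: an integral vector.* Extend $A$ linearly in its second argument. By triangularity there is a vector $f=\pi+\sum_{\sigma<\pi}\gamma_\sigma\sigma$ over $K$ with $A(\sigma,f)=0$ for all $\sigma\ne\pi$. Lemma 2 gives
$$\langle f,x\rangle=A(\pi,\pi)\,A(\pi,x).\tag{2}$$
This is $0$ for good $x$, by (1) and Lemma 3. Thus $f-\pi$, which is a combination of good paths by Step 2, solves the linear system
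$$\langle f-\pi,x\rangle=-\langle\pi,x\rangle\qquad(x\text{ good}).$$
By Proposition 4, all the $\gamma_\sigma$ lie in $R$.

*Step 4: its image lies in the radical.* We must show that (2) vanishes in $k$ whenever $\pi$ fits $x$. Each of the $r$ arcs of $x$ then joins an up step of $\pi$ to a down step of $\pi$. So each of the $r$ consecutive down steps lies on its own arc.

A left end immediately followed by a right end would form a single arc. Hence, for some $i$, the first $i$ down steps are right ends in $x$ and the other $r-i$ are left ends. The latter are joined to later up steps, so $r-i\le e$. This gives $0<i<P$.

A down step $g\to g-1$ contributes $[g]/[g-1]$ to (2) if it is a right end in $x$, and $1$ if it is a left end. Therefore
$$\langle f,x\rangle=\frac{[h]}{[h-i]}.$$
Now $P$ divides $h$ but not $h-i$. Every modulus dividing $h-i$ is thus smaller than $P$, and so divides $h$. By Lemma 1 the quotient vanishes in $k$. ∎

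By Proposition 5 and induction on the order, the good paths span $D_n(v)$. By Proposition 4 they are linearly independent in $D_n(v)$. This proves Theorem B. ∎

**Example.** Take $p=2$, $q=1$, $n=5$ and $v=2$. The only bad path is $123432$. The good paths are $121212$, $121232$, $123212$ and $123232$. At $z=1$ their values $A(\pi,\pi)^2$ are $4,\ 3,\ 3,\ 9/4$. The powers of $2$ cancel, the minor is $81$, and $b_5(2)=4$.

## 4. Proof of Theorem A

By Theorem B, $b_n(v)$ counts good paths. The values for $n=0$ are clear.

### Parts 1 and 2

Suppose $\ell\nmid v$. Then $v$ is not a multiple of any modulus $P>1$, so removing the last entry of a path does not change the last multiple $h$ of $P$ that it visits.

We have $h\le v$ if and only if $h\le v-1$. So the good paths arriving from below number $b_{n-1}(v-1)$. If $\ell\nmid v+1$, then $h\le v$ if and only if $h\le v+1$, so those arriving from above number $b_{n-1}(v+1)$. If $\ell\mid v+1$, every path arriving from above is bad. This proves part 1.

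If $p=0$ and $\ell\mid v$, then every modulus divides $v$, so every path is good. This proves part 2.

From now on $p>0$ and $\ell<\infty$.

### Part 3

Let $b'_N(u)$ count the $N$-step paths ending at $u$ that are good for the moduli $1,p,p^2,\dots$. The following standard translation connects these numbers with $SL_2$.

**Lemma 6.** $a_N(w)=\sum_u b'_N(u)\,c_{u,w}$.

*Proof.* Let $V$ be the natural $SL_2$-module. We use two basic facts.

* The module $V^{\otimes N}$ is a direct sum of modules $T(m)$, where $T(m)$ is indecomposable and has highest weight $m$ with multiplicity one [Do].
* Homomorphisms between tensor powers of $V$ are spanned by planar diagrams, which compose with loop value $-2$. This is the first fundamental theorem of invariant theory [DP].

Let $\chi:\operatorname{End}_{SL_2}(V^{\otimes m})\to k$ be the action on the highest weight line. Pair homomorphisms $\alpha:V^{\otimes m}\to V^{\otimes N}$ and $\beta:V^{\otimes N}\to V^{\otimes m}$ by $\chi(\beta\alpha)$. We compute the rank of this pairing in two ways.

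Since $\chi$ kills diagrams with fewer than $m$ through strands, the matrix of the pairing on diagrams is the Gram matrix of $C_N(m+1)$ for $q=-1$, padded with zeros. By Theorem B its rank is $b'_N(m+1)$.

The pairing is also a direct sum over the indecomposable summands $T$ of $V^{\otimes N}$. The highest weight line of $V^{\otimes m}$ lies in a summand $T(m)$, whose endomorphism ring is local. So $T$ contributes $0$ unless $T\cong T(m)$. In that case it contributes rank one, since its weight $m$ space is a line.

Thus $T(m)$ occurs $b'_N(m+1)$ times in $V^{\otimes N}$. By the Clebsch–Gordan rule for characters, $(V^{\otimes N}:\Delta(w-1))=a_N(w)$. The lemma follows. ∎

Cut a path $\pi$ ending at $\ell u$ into crossings and returns for the modulus $\ell$. After the initial crossing from $0$ to $\ell$, the remaining crossings, scaled by $1/\ell$, form a path $\rho$ from $1$ to $u$. Let $N$ be its number of steps.

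The last multiple of $\ell p^i$ visited by $\pi$ is $\ell$ times the last multiple of $p^i$ visited by $\rho$. So $\pi$ is good exactly when $\rho$ is good for $1,p,p^2,\dots$.

The number $\kappa(n,N)$ of $n$-step paths $\pi$ giving a fixed $\rho$ depends only on $n$ and $N$. Indeed, reflecting the downward crossings and rejoining the pieces is a bijection onto the paths giving $(1,2,\dots,N+1)$. Hence
$$b_n(\ell u)=\sum_N\kappa(n,N)\,b'_N(u),\qquad a_n(\ell w)=\sum_N\kappa(n,N)\,a_N(w).$$
By Lemma 6, $b'_N(u)=\sum_w a_N(w)d_{w,u}$. Substituting proves part 3.

### Part 4 and the matrix $c$

The **profile** of a path is $(h_0,h_1,\dots)$, where $h_i$ is the last multiple of $P_i$ that it visits. Every profile satisfies
$$h_0>0,\qquad h_i\in P_i\mathbb Z,\qquad |h_i-h_{i+1}|<P_{i+1},\qquad h_i=0\text{ for large }i.\tag{3}$$

**Lemma 7.** If $(h_i)$ satisfies (3), then the number of $n$-step paths with this profile is $b_n(u)$, where $u=\sum_i|h_i-h_{i+1}|$.

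*Proof.* Cut $(\pi_{-1},\dots,\pi_n)$ at its last visit to $P_i\mathbb Z$, for every $i$. Section $i$ is a walk, possibly empty, from $h_{i+1}$ to $h_i$ that avoids $P_{i+1}\mathbb Z$ after its start. Conversely, any such sections with $n+1$ steps in total join to give a path with profile $(h_i)$. The joined walk is positive because it never returns to $0$ and ends at $h_0>0$.

By translating and reflecting sections, we see that the count depends only on the numbers $|h_i-h_{i+1}|$. By (3), these are the terms of the expansion of $u$ in the mixed base $P_0,P_1,\dots$. So we may replace $h_i$ by $P_i\lfloor u/P_i\rfloor$. The paths with that profile are exactly the good paths ending at $u$. ∎

To prove part 4, remove the last step from a good path ending at $v$. This gives exactly the $(n-1)$-step paths whose profile has $h_0=v+\varepsilon$ with $\varepsilon=\pm1$, and $h_i=P_i\lfloor v/P_i\rfloor$ for $i>j$. By (3), there is a unique $s\in\{0,\dots,j\}$ such that
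$$h_i=v+\varepsilon P_i\quad(i\le s),\qquad h_i=v\quad(s<i\le j).$$
Every pair $(s,\varepsilon)$ gives a sequence satisfying (3), except $(j,+1)$ when $P_{j+1}\mid v+P_j$. The number $u$ of Lemma 7 is:

* $v-1+2P_s$ for $s<j$ and either sign;
* $v-1$ for $(s,\varepsilon)=(j,-1)$;
* $v-1+2P_j$ for $(s,\varepsilon)=(j,+1)$.

Summing proves part 4 and completes the proof of Theorem A. ∎

Lemma 7 also makes part 3 explicit. Apply it with the moduli $1,p,p^2,\dots$ and sum over all profiles with $h_0=w$. Writing $u=\sum u_ip^i$ in base $p$, we find that $a_N(w)$ is the sum of $b'_N(u)$ over those $u$ for which $w=\sum\pm u_ip^i$ for some choice of signs. Each such $u$ occurs once, because each nonzero term $u_ip^i$ exceeds the sum of the lower terms. The matrix $(b'_N(u))_{N\ge0,\,u\ge1}$ is unitriangular, so comparison with Lemma 6 recovers the known formula
$$c_{u,w}=\begin{cases}1&\text{if }w=\sum_i\pm u_ip^i\text{ for some choice of signs},\\0&\text{otherwise.}\end{cases}$$

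### Remarks

1. For $v<\ell$, the good paths are those that stay below $\ell$. Their number does not depend on $p$. These are the dimensions for the Jones quotient in [An, §7].
2. The mixed-case recurrence at the end of §5.4 in the September 2017 arXiv version of [An] omits a factor $2$ before its sum. Part 4 is the corrected form. For $(\ell,p)=(3,2)$ it gives $b_{11}(6)=40+2\cdot34+2\cdot1=110$, in agreement with Table 7 there.
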